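\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, mathtools, enumitem, hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\usepackage{microtype, fullpage}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\ceil{\lceil}{\rceil}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\title{Rainbow cycles in clique factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

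\begin{abstract}
  A $q$-factor of $K_n$ is a spanning union of disjoint cliques, each on at least $q$ vertices. Let $q \ge 3$ and $k = \log n/\log q$. We prove that every family of $Ck^2\log\log n$ $q$-factors has a rainbow odd cycle of length $O(k\log\log n)$. For $2+\eps \le k \le (\log n)^{1/20}$ this length is best possible up to a constant factor, even if we have $\exp((\log n)^{1/20})$ edge-disjoint factors and accept a cycle of either parity. In particular, for $n^{\eps} \le q \le n^{1/2-\eps}$, the number of $q$-factors needed to force a rainbow cycle is $\Theta(\log\log n)$. Thus the factor $\log\log n$, which is conjectured to be superfluous in the rainbow cycle theorem for matchings, is necessary for large cliques.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $F_1, \dots, F_m$ be a family of edge sets in the complete graph $K_n$. A set of edges is \emph{rainbow} if we can assign distinct indices to its edges so that an edge with index $j$ lies in $F_j$. We refer to the indices as \emph{colors}.

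\begin{remark}
  The members of a family need not be distinct. Cycles have length at least $3$, and logarithms are natural unless a base is shown.
\end{remark}

How large must a family be in order to have a rainbow cycle? If we only know that each member contains a cycle, the answer is linear in $n$. Aharoni, Briggs, Holzman and Jiang~\cite{ABHJ} proved that $2\ceil{n/2}-1$ odd cycles have a rainbow odd cycle, and Dong and Xu~\cite{DX} settled the corresponding problem for even cycles. When each member covers all the vertices, far fewer members suffice, and their number is the subject of a well-known problem of Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV}. The hypercube consists of $\log_2 n$ edge-disjoint perfect matchings with no rainbow cycle. After a series of improvements, Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ} proved that a properly edge-colored graph with no rainbow cycle has average degree $O(\log n\log\log n)$, and Lin~\cite{L} recently gave a short proof. It is conjectured that the hypercube has the right order of magnitude, so that the factor $\log\log n$ can be removed; see the survey~\cite{M}.

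In this paper we replace the edges of the matchings by cliques.

\begin{definition}
  A \emph{$q$-factor} of $K_n$ is a spanning subgraph in which every component is a clique on at least $q$ vertices. Throughout we write $k := \log n/\log q$.
\end{definition}

The analog of the hypercube is the Hamming graph on $[q]^k$, which consists of $k$ edge-disjoint $q$-factors with no rainbow cycle. One might expect $O(k)$ factors to force a rainbow cycle. For partitions of an abelian group into cosets of subgroups this follows from the pigeonhole principle. Our main result shows that in general an extra factor of $\log\log n$ is needed, and determines the order of the length of the shortest rainbow cycle that can be guaranteed.

\begin{theorem}\label{thm:main}
  There is a constant $C$, and for every $\eps > 0$ there are $c > 0$ and $n_0$, such that the following holds for all $3 \le q \le n$.
  \begin{enumerate}[nosep, label=(\alph*)]
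    \item Every family of at least $Ck^2\log\log n$ $q$-factors of $K_n$ has a rainbow odd cycle of length at most $Ck\log\log n$.\label{thm:main-a}
    \item If $n \ge n_0$ and $2+\eps \le k \le (\log n)^{1/20}$, then there are $\floor{\exp((\log n)^{1/20})}$ pairwise edge-disjoint $q$-factors of $K_n$ with no rainbow cycle of length at most $ck\log\log n$.\label{thm:main-b}
  \end{enumerate}
\end{theorem}

The number $2$ in \ref{thm:main-b} cannot be lowered, because two $q$-factors share an edge as soon as $q > \sqrt{n}$. The factor $\log\log n$ in the length is due entirely to the rainbow condition: by the Moore bound, two edge-disjoint $q$-factors already contain a cycle of length $O(k)$ that alternates between them.

Any $\floor{ck\log\log n}$ members of the family in \ref{thm:main-b} have no rainbow cycle at all. So there are $m$ edge-disjoint $q$-factors with no rainbow cycle for which $q^m = n^{\Omega(\log\log n)}$, whereas the theorem of \cite{ABSZZ} says that $2^m \le n^{O(\log\log n)}$ for perfect matchings. For cliques of polynomial size our two bounds on $m$ match.

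\begin{corollary}\label{cor:threshold}
  Fix $\eps > 0$, and let $n^{\eps} \le q \le n^{1/2-\eps}$. The largest size of a family of $q$-factors of $K_n$ with no rainbow odd cycle is $\Theta(\log\log n)$. So is the largest size of a family of pairwise edge-disjoint $q$-factors with no rainbow cycle.\qed
\end{corollary}

We do not settle the problem for matchings. What \cref{thm:main} shows is that its natural analog for cliques has a negative answer, with the same factor $\log\log n$ as in the best known upper bound for matchings.

The closest earlier constructions come from the theory of perfect hash families. There a family of $m$ edge-disjoint factors is viewed dually, as an $m$-partite linear hypergraph whose vertices are the cliques. For fixed $m$, families with $q = n^{1/2-o(1)}$ and no rainbow cycle come from the solution-free sets of Shangguan and Ge~\cite{SG} when $m \le 4$, and from those of Wei, Zhang and Ge~\cite{WZG} in general; see also \cite{WG}. Like these works, we follow Ruzsa and Szemer\'edi~\cite{RS} in cutting a configuration of lines down with Behrend's progression-free sets. There are about $\ell!$ ways to order the colors of an $\ell$-cycle, and our main new ingredient is a recursion that excludes all of them at a cost of only $2^{O(\ell)}$. This is what makes the two bounds meet.

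We prove \cref{thm:main}\ref{thm:main-a} in \cref{sec:upper} by an entropy argument, and \cref{thm:main}\ref{thm:main-b} in \cref{sec:lower}. In \cref{sec:remarks} we treat smaller cliques and cliques of equal size, and state what remains open.

\section{Short rainbow odd cycles}\label{sec:upper}

It is convenient to work with walks. A \emph{rainbow walk} of length $t$ is a sequence of vertices $v_0, \dots, v_t$ together with distinct colors $j_1, \dots, j_t$ such that $v_{i-1}v_i \in F_{j_i}$ for every $i$. It is \emph{closed} if $t \ge 2$ and $v_t = v_0$. A closed rainbow walk of length $2$ is an edge that lies in two members of the family. A closed rainbow walk of odd length contains a rainbow odd cycle.

As in \cite{ABSZZ,L}, we pass to an expanding part of the graph and grow sets of reachable vertices until they cover more than half of it. Our expander is a probability distribution that maximizes an entropy functional, a device familiar from the entropy approach to Brascamp--Lieb inequalities~\cite{CC}. For a vertex set $U$, let $N_j(U)$ be the union of the cliques of $F_j$ that meet $U$.

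\begin{lemma}\label{lem:expander}
  Let $F_1, \dots, F_m$ be $q$-factors of $K_n$ with $q \ge 3$, and set $\alpha := \log(2q/5)/\log n$. There is a probability distribution $\mu$ on the vertices such that, with $f(U) := \log(1/\mu(U))$, the following holds.
  \begin{enumerate}[nosep, label=(\alph*)]
    \item For every $U$ with $\mu(U) > 0$, we have $\frac1m\sum_{j} f(N_j(U)) \le (1-\alpha)f(U)$.\label{lem:expander-a}
    \item Some clique of some $F_j$ contains three vertices, each of measure at least $n^{-4}$.\label{lem:expander-b}
  \end{enumerate}
\end{lemma}

\begin{proof}
  For a distribution $\nu$ on the vertices, let $\nu_j$ be the induced distribution on the cliques of $F_j$. Write $H$ for entropy and $\KL{\cdot}{\cdot}$ for relative entropy, and let $\mu$ maximize
  \[
    \Psi(\nu) := (1-\alpha)H(\nu) - \frac1m\sum_{j=1}^m H(\nu_j).
  \]
  Each $F_j$ has at most $n/q$ cliques, so comparison with the uniform distribution gives
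  \begin{equation}\label{eq:psi}
    \Psi(\mu) \ge \log n - \log(2q/5) - \log(n/q) = \log(5/2).
  \end{equation}

  Let $\nu$ be a distribution whose support is contained in that of $\mu$. Then $\mu + \tau(\nu-\mu)$ is a distribution for all $\tau$ near $0$. The derivative of its entropy at $\tau = 0$ is $H(\nu) - H(\mu) + \KL{\nu}{\mu}$, and the same formula holds for the induced distributions. The derivative of $\Psi$ vanishes at $\tau = 0$, and therefore
  \[
    (1-\alpha)\KL{\nu}{\mu} - \frac1m\sum_{j=1}^m \KL{\nu_j}{\mu_j} = \Psi(\mu) - \Psi(\nu) \ge 0.
  \]
  Take $\nu$ to be $\mu$ conditioned on $U$. Then $\KL{\nu}{\mu} = f(U)$. Since $\nu_j$ is supported on the cliques that meet $U$, Jensen's inequality gives $\KL{\nu_j}{\mu_j} \ge f(N_j(U))$. This proves \ref{lem:expander-a}.

  By \eqref{eq:psi}, there is a color $j$ for which
  \[
    \log(5/2) \le H(\mu) - H(\mu_j) = \sum_{Q}\sum_{x \in Q}\mu(x)\log\frac{\mu(Q)}{\mu(x)},
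  \]
  where $Q$ ranges over the cliques of $F_j$. Every term is at most $\mu(Q)/e$, and a term with $\mu(x) < n^{-4}$ is at most $4n^{-4}\log n$. If \ref{lem:expander-b} failed, the sum would be at most $2/e + 4n^{-3}\log n$. For $n \ge 3$ this is less than $0.9 < \log(5/2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}\ref{thm:main-a}]
  Let $F_1, \dots, F_m$ be the family, and take $\alpha$, $\mu$ and $f$ from \cref{lem:expander}. As $q \ge 3$, we have $1/(7k) \le \alpha < 1$. Set $t := \ceil{(2/\alpha)\log(6\log n)}$. If $C$ is large enough, then
  \[
    6t \le Ck\log\log n \qquad\text{and}\qquad 6t+1 \le \alpha m/2.
  \]

  \begin{claim*}
    Let $\mu(x) \ge n^{-4}$, and let $J$ be a set of at most $5t+1$ colors. There are $t$ colors outside $J$ such that the vertices reachable from $x$ by rainbow walks in these colors have measure greater than $1/2$.
  \end{claim*}

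  Start with $U_0 := \set{x}$, and suppose that $i < t$ colors have been chosen and $U_i$ has been defined. The differences $f(U_i) - f(N_j(U_i))$ lie between $0$ and $f(U_i)$, and by \cref{lem:expander}\ref{lem:expander-a} their sum is at least $\alpha m f(U_i)$. The colors that are in $J$ or have already been chosen contribute at most $\alpha m f(U_i)/2$. So some other color $j$ satisfies $f(N_j(U_i)) \le (1-\alpha/2)f(U_i)$. Choose it, and set $U_{i+1} := N_j(U_i)$. Every vertex of $U_t$ is reachable from $x$ by a rainbow walk in the chosen colors, and
  \[
    f(U_t) \le e^{-\alpha t/2}\cdot 4\log n \le 2/3 < \log 2.
  \]
  This proves the claim.

  Let $x, y, z$ be the vertices given by \cref{lem:expander}\ref{lem:expander-b}, in a clique of color $j_0$. Apply the claim twice to each of them, every time with $J$ consisting of $j_0$ and all the colors chosen earlier. Two sets of measure greater than $1/2$ intersect. Hence we obtain rainbow walks from $x$ to $y$, from $y$ to $z$, and from $z$ to $x$, each of length at most $2t$, that use disjoint sets of colors and avoid $j_0$.

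  If one of the three walks has even length, close it with an edge of $F_{j_0}$. Otherwise concatenate all three. In both cases we get a closed rainbow walk of odd length at most $6t$.
\end{proof}

\section{Families without short rainbow cycles}\label{sec:lower}

Our vertices will be points of a vector space, and our cliques will lie in cosets of $m$ subspaces. The whole space has many short rainbow cycles. We shall find a small set of linear functionals such that each of these cycles is mapped, by one of the functionals, onto a set containing an arithmetic progression. Restricting every functional to a progression-free set then destroys the cycles.

\begin{definition}
  Let $p$ be an odd prime. A \emph{system} with $m$ colors over $\F_p$ consists of nonzero finite-dimensional vector spaces $U$ and $Z$, injective linear maps $E_1, \dots, E_m\colon U \to Z$, and a set $\Phi$ of linear functionals on $Z$. A \emph{route} of length $t$ is a sequence $z_0, \dots, z_t \in Z$ such that
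  \[
    z_i - z_{i-1} = E_{j_i}u_i \quad\text{for every } i \in [t],
  \]
  where $u_1, \dots, u_t \in U$ and the colors $j_1, \dots, j_t$ are distinct. The route is \emph{closed} if $z_t = z_0$, and \emph{nontrivial} if some $u_i$ is nonzero. It is \emph{detected} if some $\phi \in \Phi$ maps three of its points to $a-\delta, a, a+\delta$ for some $a, \delta \in \F_p$ with $\delta \ne 0$. The system is \emph{$\ell$-safe} if every nontrivial closed route of length at most $\ell$ is detected.
\end{definition}

We use Behrend's theorem~\cite{B} in the following form, obtained by applying it to the integers between $1$ and $(p-1)/2$.

\begin{theorem}[Behrend]
  There is a constant $C_0$ such that, for every odd prime $p$, some set $B \subseteq \F_p$ of size at least $p\exp(-C_0\sqrt{\log p})$ contains no triple $a-\delta, a, a+\delta$ with $\delta \ne 0$.
\end{theorem}

The next lemma allows us to add vertices to a family.

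\begin{lemma}\label{lem:padding}
  Suppose that some family of $m$ $2q$-factors of $K_{n'}$ has no closed rainbow walk of length at most $\ell$. Then, for every $n \ge n'$, the same is true of some family of $m$ $q$-factors of $K_n$.
\end{lemma}

\begin{proof}
  Take $\floor{n/n'}$ disjoint copies of the family, and declare the remaining vertices to be twins of distinct vertices in the first copy. In each color, split every clique of the first copy into two cliques on at least $q$ vertices each, and add the twin of a vertex, if it has one, to the part that does not contain that vertex. The natural projection onto $K_{n'}$ maps edges of color $j$ to edges of color $j$. So it maps closed rainbow walks to closed rainbow walks of the same length.
\end{proof}

We can now turn safe systems into families of factors.

\begin{lemma}\label{lem:reduction}
  Let $n$ be large, and set $Y := 24(\log n)^{3/10}$. Let $m, \ell, d, \bar d$ be positive integers with $\log m \le Y$ and $\bar d \le Y$. Suppose that for every prime $p \ge Y$ there is an $\ell$-safe system with $m$ colors over $\F_p$ such that
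  \[
    \dim U = d, \qquad \dim Z = \bar d, \qquad \abs{\Phi} \le Yd.
  \]
  Then some family of $m$ $q$-factors of $K_n$ has no closed rainbow walk of length at most $\ell$, where $q \ge n^{(1-o(1))d/\bar d}$ and the term $o(1)$ depends only on $n$.
\end{lemma}

\begin{proof}
  By Bertrand's postulate there is a prime $p$ between $\frac12 n^{1/\bar d}$ and $n^{1/\bar d}$. We have $\log p \ge (\log n)^{7/10}/25$, so $p \ge Y$ and $Y = o(\sqrt{\log p})$. Take a system over $\F_p$ as in the hypothesis, and note that $\abs{Z} \le n$.

  Let $B$ be a Behrend set, and choose independent uniformly random shifts $b_\phi \in \F_p$ for $\phi \in \Phi$. Each point of $Z$ belongs to
  \[
    V_0 := \set{z \in Z \colon \phi(z) \in B + b_\phi \text{ for every } \phi \in \Phi}
  \]
  with probability
  \[
    \rho := (\abs{B}/p)^{\abs{\Phi}} \ge \exp\bigl(-C_0Yd\sqrt{\log p}\bigr) = p^{-o(d)}.
  \]
  Fix the shifts so that $\abs{V_0} \ge \rho\abs{Z}$, and set
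  \[
    q_0 := \rho p^d/m = p^{(1-o(1))d} = n^{(1-o(1))d/\bar d}.
  \]

  As long as some coset of some subspace $E_jU$ contains at least one but fewer than $q_0$ of the remaining points of $V_0$, delete these points. There are $m\abs{Z}/p^d$ cosets in all, and each is emptied at most once. So fewer than $\rho\abs{Z}$ points are deleted, and a nonempty set $V$ remains.

  Let $F_j$ join two points of $V$ if they lie in the same coset of $E_jU$. Every clique of $F_j$ has at least $q_0$ vertices. A closed rainbow walk of length at most $\ell$ would be a nontrivial closed route, and hence would be detected by some $\phi$. This is impossible because $\phi(V) \subseteq B + b_\phi$. Now apply \cref{lem:padding} with $q := \floor{q_0/2}$.
\end{proof}

The main part of the proof is the construction of a safe system with $\dim Z$ only slightly larger than $2\dim U$. Think of $Z$ as a plane in which each color has a slope. The slopes are polynomials, and for each way of cutting a route in half we reserve a point of $\F_p$. At that point the slopes in the first half equal $0$ and those in the second half equal $1$. To leading order the route then either forms a triangle, which is easy to detect, or breaks into two shorter routes, which we handle by induction using the derivatives of the slopes. The saving from $\ell!$ to $2^{O(\ell)}$ has the same source as in the divide-and-color method for finding paths~\cite{KMRR}.

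For a vector space $U$, let $U[X]_{<D}$ be the space of polynomials of degree less than $D$ with coefficients in $U$. For such a polynomial $u$ and for $\xi \in \F_p$, let $[u]_{\xi,v} \in U$ be the coefficient of $(X-\xi)^v$ in the expansion of $u$ around $\xi$.

\begin{lemma}\label{lem:halving}
  Let $s$ be a positive integer, let $\ell$ be a power of $2$, and let $m \ge \ell$. Set $K := (48s)^2$ and $T := K^{\ell}\log(em)$. There are positive integers $d \le T$ and $d' \le e^{(1-1/\ell)/s}d$ such that, for every prime $p \ge T$, there is a system with $m$ colors over $\F_p$ with the following properties.
  \begin{enumerate}[nosep, label=(\alph*)]
    \item We have $Z = W \times U$, where $U \subseteq W$, $\dim U = d$ and $\dim W = d'$. Moreover $E_ju = (\Lambda_ju, u)$ for some linear maps $\Lambda_j\colon U \to W$.
    \item $\abs{\Phi} \le Td$.
    \item Every nontrivial route of length at most $\ell$ with $\sum_i u_i = 0$ is detected. In particular, the system is $\ell$-safe.\label{lem:halving-c}
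  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on $\ell$. For $\ell = 1$ take $U = W = \F_p$, $\Lambda_j = 0$ and $\Phi = \varnothing$. Property \ref{lem:halving-c} is then vacuous.

  Suppose that $\ell \ge 2$, and set $h := \ell/2$. Apply the induction hypothesis with $h$ in place of both $\ell$ and $m$. The corresponding value of $T$ is $T_0 := K^h\log(eh)$, and $T_0 \le hK^h$ and $T_0 \le T$. Denote the resulting objects by $d_0$, $d_0'$, $U_0$, $W_0$, $\Lambda^0_1, \dots, \Lambda^0_h$ and $\Phi_0$, and let $I\colon U_0 \to W_0$ be the inclusion.

  Say that a map $g\colon [m] \to \set{0,1}\times[h]$ \emph{splits} a sequence $j_1, \dots, j_\ell$ of distinct colors if it maps the first $h$ of them onto $\set{0}\times[h]$ and the last $h$ onto $\set{1}\times[h]$. A uniformly random map splits a given sequence with probability $(h!)^2/\ell^{\ell} \ge (2e)^{-\ell}$, and there are fewer than $m^\ell$ sequences. By the union bound there are
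  \[
    N := \ceil*{(2e)^{\ell}\ell\log m} \le 12^{\ell}\log m
  \]
  maps such that every sequence is split by one of them. Since $N \le T \le p$, we may index these maps as $g_\xi$, where $\xi$ ranges over a set $\Xi \subseteq \F_p$ of size $N$.

  Set $D := 2s\ell N$, and define
  \[
    U := U_0[X]_{<D}, \qquad W := W_0[X]_{<D+2N}.
  \]
  By the Chinese remainder theorem, applied to each matrix entry, for every $j \in [m]$ there is a polynomial $\Lambda_j$ of degree less than $2N$, whose coefficients are linear maps from $U_0$ to $W_0$, such that for every $\xi \in \Xi$,
  \begin{equation}\label{eq:slopes}
    \Lambda_j \equiv bI + (X-\xi)\Lambda^0_r \pmod{(X-\xi)^2}, \qquad\text{where } (b,r) = g_\xi(j).
  \end{equation}
  Multiplication by $\Lambda_j$ is a linear map from $U$ to $W$.

  Fix $d_0$ linear functionals on $W_0$ that have no common nonzero root in $U_0$. For every $\xi \in \Xi$ and every $0 \le v < D$, put the following functionals into $\Phi$.
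  \begin{enumerate}[nosep, label=(\roman*)]
    \item The functional $(w,u) \mapsto \chi([w+u]_{\xi,v})$, for each of the $d_0$ fixed functionals $\chi$.\label{type-1}
    \item The functional $\phi\circ\pi_{\xi,v,b}$, for each $\phi \in \Phi_0$ and $b \in \set{0,1}$, where $\pi_{\xi,v,b}\colon W \times U \to W_0 \times U_0$ is given by\label{type-2}
    \[
      \pi_{\xi,v,b}(w,u) := \bigl([w-bu]_{\xi,v+1},\ [u]_{\xi,v}\bigr).
    \]
  \end{enumerate}

  The dimensions $d = Dd_0$ and $d' = (D+2N)d_0'$ do not depend on $p$, and we have
  \begin{align*}
    d &\le 2s\ell N\cdot hK^h \le s\ell^2 12^{\ell}K^h\log m \le (48s)^{\ell}K^h\log m \le T,\\
    d'/d &\le \bigl(1+1/(s\ell)\bigr)e^{(1-2/\ell)/s} \le e^{(1-1/\ell)/s},\\
    \abs{\Phi} &\le ND(d_0 + 2T_0d_0) \le 3NT_0d \le 3h\,12^{\ell}K^h(\log m)\,d \le Td.
  \end{align*}

  It remains to prove \ref{lem:halving-c}. Let $z_0, z_1, \dots$ be a nontrivial route of length at most $\ell$ with $\sum_i u_i = 0$. By appending steps with $u_i = 0$ in unused colors, we may assume that its length is exactly $\ell$. Choose $\xi$ so that $g_\xi$ splits its sequence of colors, and write $g_\xi(j_i) = (b_i, r_i)$. Let $v$ be the largest integer such that $(X-\xi)^v$ divides every $u_i$. Then $v < D$. The vectors $\bar u_i := [u_i]_{\xi,v}$ are not all zero, and their sum is zero. By \eqref{eq:slopes},
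  \begin{equation}\label{eq:leading}
    [\Lambda_{j_i}u_i]_{\xi,v} = b_i\bar u_i \qquad\text{and}\qquad [\Lambda_{j_i}u_i - b_iu_i]_{\xi,v+1} = \Lambda^0_{r_i}\bar u_i.
  \end{equation}
  Set $\sigma := \sum_{i \le h}\bar u_i = -\sum_{i > h}\bar u_i$. We consider two cases.

  \paragraph{Case 1:} $\sigma \ne 0$.

  Choose a fixed functional $\chi$ with $\delta := \chi(\sigma) \ne 0$, and let $\psi$ be the functional in \ref{type-1} given by $\xi$, $v$ and $\chi$. By the first identity in \eqref{eq:leading}, step $i$ adds $(b_i+1)\chi(\bar u_i)$ to $\psi$. So the first half of the route adds $\delta$, and the second half adds $-2\delta$. It follows that $\psi(z_h) = \psi(z_0) + \delta$ and $\psi(z_\ell) = \psi(z_0) - \delta$, and the route is detected.

  \paragraph{Case 2:} $\sigma = 0$.

  Choose a half of the route that has a step with $\bar u_i \ne 0$, and let $b$ be the common value of $b_i$ on this half. By the second identity in \eqref{eq:leading}, $\pi_{\xi,v,b}$ maps step $i$ of this half to $(\Lambda^0_{r_i}\bar u_i, \bar u_i)$. The indices $r_i$ on this half are distinct, and the vectors $\bar u_i$ on it sum to zero. Thus the image of the half is a nontrivial route of length $h$ in the smaller system, and the induction hypothesis applies to it. It is detected by some $\phi \in \Phi_0$, and so the original route is detected by the functional $\phi\circ\pi_{\xi,v,b}$ in \ref{type-2}.
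\end{proof}

For larger $k$ we use $t$ copies of $Z$. The point of the next lemma is that the colors need not be distributed among the copies in advance. We provide many distributions at once, and every short route is spread thinly by one of them.

\begin{lemma}\label{lem:spreading}
  Let $(U, Z, E_1, \dots, E_m, \Phi)$ be an $\ell$-safe system over $\F_p$. Let $t$ and $\ell^*$ be positive integers with
  \[
    \ell \le \ell^* \le m \qquad\text{and}\qquad t\left(\frac{e\ell^*}{t\ell}\right)^{\ell} \le \frac12.
  \]
  Set $N := \ceil{\ell^*\log_2 m}$, and suppose that $p \ge N$. Then there is an $\ell^*$-safe system with $m$ colors over $\F_p$ such that
  \[
    \dim U^* = N\dim U, \qquad \dim Z^* = 2tN\dim Z, \qquad \abs{\Phi^*} \le tN^2\abs{\Phi}.
  \]
\end{lemma}

\begin{proof}
  Let $J$ be a set of $\ell^*$ colors. A uniformly random map from $[m]$ to $[t]$ sends more than $\ell$ elements of $J$ to a common value with probability at most $t\binom{\ell^*}{\ell}t^{-\ell} \le 1/2$. There are fewer than $m^{\ell^*} \le 2^N$ such sets $J$. So there are $N$ maps $g_\xi\colon [m] \to [t]$, indexed by a set $\Xi \subseteq \F_p$, such that for every set of at most $\ell^*$ colors some $g_\xi$ takes each value at most $\ell$ times on that set.

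  For $j \in [m]$ and $a \in [t]$, let $\beta_{j,a} \in \F_p[X]_{<N}$ be the polynomial whose value at $\xi \in \Xi$ is $1$ if $g_\xi(j) = a$, and $0$ otherwise. Define
  \[
    U^* := U[X]_{<N}, \qquad Z^* := \bigl(Z[X]_{<2N}\bigr)^t, \qquad E^*_ju := (\beta_{j,1}E_ju, \dots, \beta_{j,t}E_ju),
  \]
  where $E_j$ acts on each coefficient of $u$. The map $E^*_j$ is injective because some $\beta_{j,a}$ is nonzero. For $\xi \in \Xi$, $0 \le v < N$ and $a \in [t]$, define $\pi_{\xi,v,a}\colon Z^* \to Z$ by $\pi_{\xi,v,a}(y_1, \dots, y_t) := [y_a]_{\xi,v}$. Let $\Phi^*$ consist of all the functionals $\phi\circ\pi_{\xi,v,a}$ with $\phi \in \Phi$.

  Consider a nontrivial closed route of length at most $\ell^*$ in the new system, with steps $E^*_{j_i}u_i$. Choose $\xi$ so that $g_\xi$ takes each value at most $\ell$ times on its colors. Let $v < N$ be the largest integer such that $(X-\xi)^v$ divides every $u_i$, and set $\bar u_i := [u_i]_{\xi,v}$. Pick $i_0$ with $\bar u_{i_0} \ne 0$, and set $a := g_\xi(j_{i_0})$. Then $\pi_{\xi,v,a}$ maps step $i$ to $E_{j_i}\bar u_i$ if $g_\xi(j_i) = a$, and to zero otherwise. Omitting the steps of the second kind, we obtain a nontrivial closed route of length at most $\ell$ in the old system. It is detected by some $\phi \in \Phi$, so the original route is detected by $\phi\circ\pi_{\xi,v,a}$.
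\end{proof}

\begin{proof}[Proof of \cref{thm:main}\ref{thm:main-b}]
  We may assume that $\eps \le 1$. It suffices to construct a family with no closed rainbow walk of length at most $ck\log\log n$. For large $n$ this excludes length $2$, so the members of the family are pairwise edge-disjoint.

  Fix an integer $s$ with $e^{1/s} \le 1+\eps/2$, and set
  \[
    K := (48s)^2, \qquad c_1 := \frac{1}{40\log K}, \qquad \gamma := e^{-1-1/c_1}.
  \]
  These constants depend only on $\eps$. Let $\lambda := (\log n)^{1/20}$ and $m := \floor{e^{\lambda}}$, and note that $Y = 24\lambda^6$ in \cref{lem:reduction}. Let $\ell$ be the largest power of $2$ with $K^\ell \le \lambda$. Then $c_1\log\log n \le \ell \le \lambda$, and $T := K^\ell\log(em) \le 2\lambda^2$. For every prime $p \ge Y$, \cref{lem:halving} gives an $\ell$-safe system with $m$ colors, whose dimensions do not depend on $p$, such that
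  \[
    d := \dim U \le T, \qquad \dim Z \le (2+\eps/2)d \le 3d, \qquad \abs{\Phi} \le Td.
  \]

  \paragraph{Case 1:} $k \le 14/\gamma$.

  Apply \cref{lem:reduction} to these systems. The resulting cliques have at least $n^{(1-o(1))/(2+\eps/2)}$ vertices, which exceeds $q = n^{1/k}$ because $k \ge 2+\eps$. There is no closed rainbow walk of length at most $\ell$, and $\ell \ge (\gamma c_1/14)\,k\log\log n$.

  \paragraph{Case 2:} $k > 14/\gamma$.

  Set $t := \floor{k/7}$ and $\ell^* := \floor{\gamma t}\ell$. We have $1/\gamma < k/14 \le t \le \lambda$. Hence $\ell \le \ell^* \le \lambda^2 \le m$, and
  \[
    t\left(\frac{e\ell^*}{t\ell}\right)^{\ell} \le \lambda(e\gamma)^{\ell} = \lambda e^{-\ell/c_1} \le \frac{\lambda}{\log n} \le \frac12.
  \]
  Moreover $N := \ceil{\ell^*\log_2 m} \le 2\lambda^3 \le Y$. For every prime $p \ge Y$, \cref{lem:spreading} therefore gives an $\ell^*$-safe system, whose dimensions again do not depend on $p$, such that
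  \[
    \dim Z^* \le 6tNd \le Y, \qquad \abs{\Phi^*} \le tNT\dim U^* \le Y\dim U^*, \qquad \frac{\dim U^*}{\dim Z^*} \ge \frac{1}{6t} \ge \frac{7}{6k}.
  \]
  Apply \cref{lem:reduction}. The resulting cliques have at least $q^{7/6-o(1)} \ge q$ vertices. There is no closed rainbow walk of length at most $\ell^*$, and $\ell^* \ge \gamma t\ell/2 \ge (\gamma c_1/28)\,k\log\log n$.

  \medskip
  In both cases we can take $c := \gamma c_1/28$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Smaller cliques}

By taking products we beat the Hamming graph by a factor that tends to infinity with $q$, however large $n$ is.

\begin{proposition}\label{prop:small}
  For every $\eps > 0$ there is $c > 0$ such that, for all sufficiently large $q$ and all $n \ge q^{2+\eps}$, there are at least $ck\log\log q$ pairwise edge-disjoint $q$-factors of $K_n$ with no rainbow cycle.
\end{proposition}

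\begin{proof}
  For $k \le 4$ this follows from \cref{thm:main}\ref{thm:main-b}. Suppose that $k > 4$. The proof of that theorem gives $2q$-factors $F_1, \dots, F_r$ on a set $V$ of $(2q)^3 \le q^4$ vertices, where $r = \Omega(\log\log q)$, with no closed rainbow walk. Set $t := \floor{k/4}$. For $i \in [t]$ and $j \in [r]$, let $F_{i,j}$ join two elements of $V^t$ if they differ only in coordinate $i$ and their $i$th coordinates are adjacent in $F_j$. These are $tr$ $2q$-factors on at most $n$ vertices. A closed rainbow walk would change some coordinate, and the steps in that coordinate would form a closed rainbow walk in $V$. Now apply \cref{lem:padding}.
\end{proof}

\subsection{Cliques of equal size}

A family of $q$-factors of $K_{n'}$ can be turned into a family of factors of $K_{qn'}$ whose cliques have exactly $q$ vertices. Replace each vertex $v$ by $(v,0), \dots, (v,q-1)$. Replace a clique on $v_0, \dots, v_{r-1}$ by the $r$ cliques $\set{(v_{i+a},a) \colon 0 \le a < q}$ for $0 \le i < r$, with subscripts taken modulo $r$. Since $r \ge q$, closed rainbow walks project to closed rainbow walks. Consequently \cref{cor:threshold} also holds for $K_q$-factors in the usual sense, provided that $q$ divides $n$ and $n^{\eps} \le q \le n^{1/3-\eps}$.

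\subsection{Open problems}

In the range of \cref{thm:main}\ref{thm:main-b} we know the order of the length of the shortest rainbow cycle that can be guaranteed. The number of factors needed to force a rainbow cycle is known only up to a factor of $k$. The loss occurs in the claim in \cref{sec:upper}, where we allow each color that has already been used to account for the largest possible expansion.

For bounded $q$, \cref{prop:small} gains at most a constant factor, and the conjecture for matchings remains open. Is the largest number of pairwise edge-disjoint $q$-factors with no rainbow cycle of order
\[
  \frac{\log n}{\log q}\,\log\log q
\]
throughout the range $3 \le q \le n^{1/2-\eps}$? This would agree with \cref{cor:threshold} at one end of the range, and with the conjectured bound $O(\log n)$ at the other.

\end{document}
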